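# AN EXPLICIT SOLUTION OF THE RESTRICTED EULER EQUATIONS AND ITS BREAKDOWN

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Liu and Tadmor on the global invariants and the finite time breakdown of the $n$-dimensional restricted Euler equations, $M'+M^2=\frac1n\operatorname{tr}(M^2)I$. After a change of time, the solution is written explicitly in terms of the matrix $\cos\theta\,I+\sin\theta\,M(0)$. The invariants follow by cancellation, and the breakdown is read off from the first zero of the determinant of this matrix. The argument treats all dimensions $n\ge3$ and all spectra, real or complex, simple or multiple, at once. It identifies the data that break down and their limiting profile, and we show that the number of independent product invariants is exactly $n-2$. The companion results for the restricted Euler–Poisson equations are also reproved.

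## Contents

1. Introduction
2. The restricted Euler model
3. The solution formula
4. Invariants and breakdown
5. The restricted Euler–Poisson model
6. Concluding remarks

## 1. INTRODUCTION

The velocity gradient of an incompressible flow amplifies itself through a quadratic term, and is held in check, if at all, by the nonlocal Hessian of the pressure. The restricted Euler (RE) model retains the quadratic term and only the isotropic part of the Hessian. In three dimensions its solutions generically break down [10], and they can be expressed by elliptic functions [1, 2].

Liu and Tadmor [6] studied the model in $n$ dimensions through the eigenvalues of the velocity gradient. Their main result on it, Theorem 6.5 together with Lemma 6.3, has three parts:

(1) besides the trace, there are $[n/2]$ independent invariants, given by products of differences of eigenvalues;

(2) the level sets of these invariants are not compact;

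(3) solutions may break down in finite time along any of the $n$ separatrices with direction $(1,\dots,1-n,\dots,1)$.

Their description of the breakdown rests on a dominant-balance computation. The exact threshold between regularity and breakdown was later found for $n=4$ by Liu, Tadmor and Wei [8], through a case-by-case analysis of the invariants. Wei [11] identified subcritical and supercritical data in all dimensions.

Our purpose is to obtain (1)–(3) by solving the equation. One differentiation verifies the solution formula, and one integral of a power describes the breakdown. No phase portraits, comparison arguments or singular series are needed, and no result of the papers above is used.

The idea comes from Constantin's treatment of a nonlocal Riccati equation [3]: solve an unforced Riccati equation, subtract the mean, and rescale both the amplitude and the time. We apply it to matrices and replace his factor $1+\tau\gamma_0$ by a trigonometric one. With complex eigenvalues, $\tau$ can reach infinity while the solution is still regular, whereas an angle covers the whole life span. We claim no priority for the threshold itself, which is the subject of [8, 11]. We have not had access to the full text of [11], and other consequences of the formula may overlap with it.

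The plan is as follows. In §2 we fix notation, and in §3 we prove the solution formula. In §4 we derive the invariants, count them, and describe the breakdown. These results are collected in Theorem 4.5, which contains (1)–(3). In §5 we reprove Theorems 7.1 and 7.4 of [6] on the restricted Euler–Poisson model, and §6 compares our statements with those of [6].

## 2. THE RESTRICTED EULER MODEL

Let $n\ge3$, and write $A^\circ:=A-\frac1n(\operatorname{tr}A)I$ for the trace-free part of an $n\times n$ matrix. Along a particle path, the RE equations read

$$M'=-(M^2)^\circ,\qquad M(0)=M_0,\qquad \operatorname{tr}M_0=0,\tag{2.1}$$

with $M_0$ real. We denote by $[0,T)$ the maximal interval of existence, and by $a_1,\dots,a_n\in\mathbb C$ the eigenvalues of $M_0$, repeated by algebraic multiplicity. The associated spectral system for $\Lambda=(\lambda_1,\dots,\lambda_n)$ is

$$\lambda_i'+\lambda_i^2=\frac1n\sum_{j=1}^n\lambda_j^2,\qquad \lambda_i(0)=a_i.\tag{2.2}$$

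Its real phase space is the hyperplane $H:=\{\Lambda\in\mathbb R^n:\sum\lambda_i=0\}$.

Following [6], call a finite list $\mathcal I$ of pairs $(i,j)$, $i\ne j$, *admissible of degree* $N\ge1$ if each index $1,\dots,n$ occurs in it exactly $N$ times. Such a list has $Nn/2$ pairs. Set

$$\Pi_{\mathcal I}(\Lambda):=\prod_{(i,j)\in\mathcal I}(\lambda_i-\lambda_j).$$

The lists considered in [6] have degree $N_0$, where $N_0=1$ for even $n$ and $N_0=2$ for odd $n$.

Finally, let

$$\omega^{(\ell)}:=\frac1{n-2}(1,\dots,1-n,\dots,1),\qquad \ell=1,\dots,n,$$

with $1-n$ in position $\ell$. Its entries satisfy $\omega_i+\omega_i^2=(n-1)/(n-2)^2=\frac1n\sum_j\omega_j^2$. Hence (2.2) has the *separatrix solutions*

$$\Lambda(t)=\omega^{(\ell)}\frac{b}{1-bt},\qquad b\in\mathbb R,\tag{2.3}$$

which break down in positive time exactly when $b>0$.

## 3. THE SOLUTION FORMULA

Put

$$Y(\theta):=\cos\theta\,I+\sin\theta\,M_0,\qquad y_i(\theta):=\cos\theta+a_i\sin\theta,\qquad D:=\det Y=\prod_i y_i .$$

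The function $D$ is real and $D(0)=1$. Let $\theta_*\in(0,\infty]$ be its first positive zero, with $\theta_*=\infty$ if there is none. On $[0,\theta_*)$ set $g:=D^{2/n}>0$. A dot denotes $d/d\theta$.

**Lemma 3.1** (Solution formula). *For $0\le\theta<\theta_*$, the solution of (2.1) is*

$$M=g\,(\dot YY^{-1})^\circ\qquad\text{at the time}\qquad t=\int_0^\theta\frac{d\varphi}{g(\varphi)}.\tag{3.1}$$

*Its eigenvalues are*

$$\lambda_i=g\Big(\frac{\dot y_i}{y_i}-\frac1n\sum_j\frac{\dot y_j}{y_j}\Big),\tag{3.2}$$

*and they solve (2.2).*

*Proof.* Write $K:=\dot YY^{-1}=B+\sigma I$, where $B=K^\circ$. Since $\ddot Y=-Y$, we have $\dot K=-I-K^2$. The trace-free part of this identity is

$$\dot B+2\sigma B=-(B^2)^\circ .$$

Jacobi's formula $\dot D/D=\operatorname{tr}K=n\sigma$ gives $\dot g=2\sigma g$. As $d/dt=g\,d/d\theta$, the matrix $M=gB$ satisfies

$$M'=g^2(\dot B+2\sigma B)=-(M^2)^\circ,\qquad M(0)=M_0^\circ=M_0.$$

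By uniqueness it is the solution of (2.1).

Putting $M_0$ in triangular form over $\mathbb C$ gives (3.2). The same computation applied to $\operatorname{diag}(a_1,\dots,a_n)$, which has the same $D$, shows that (3.2) solves (2.2). □

*Remark 3.2.* The formula can be found as follows. The deformation matrix, defined by $X'=MX$ and $X(0)=I$, satisfies $X''=fX$ with the scalar $f=\frac1n\operatorname{tr}M^2$. Hence $X=cI+sM_0$ with scalars $c,s$ of Wronskian $1$. In polar coordinates $(c,s)=r(\cos\theta,\sin\theta)$, this says that $X=rY$ and $r^2\theta'=1$. Incompressibility, $r^nD=1$, then forces $\theta'=D^{2/n}$. For a Lagrangian linearization in three dimensions, see [2].

## 4. INVARIANTS AND BREAKDOWN

Lemma 4.3 below shows that (3.1) covers all of $[0,T)$. Its proof uses only Lemma 3.1.

### 4.1. The product invariants.

**Lemma 4.1** (Invariants). *Along (3.2), $\sum_i\lambda_i=0$, and $\Pi_{\mathcal I}(\Lambda)$ is constant for every admissible $\mathcal I$.*

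*Proof.* The first claim is visible in (3.2). Since $\dot y_iy_j-y_i\dot y_j=a_i-a_j$, we have

$$\lambda_i-\lambda_j=g\,\frac{a_i-a_j}{y_iy_j}.$$

Multiplying over the $Nn/2$ pairs of $\mathcal I$ gives $\Pi_{\mathcal I}(\Lambda)=g^{Nn/2}D^{-N}\Pi_{\mathcal I}(a)=\Pi_{\mathcal I}(a)$. □

### 4.2. Counting the invariants.

The exact number of independent products is left open in [6, §6.2]. We determine it using cross-ratios. These are classical invariants of Riccati equations, and they appear in [9] as integrals of a related quadratic system.

**Lemma 4.2** (Number of invariants). *At each point of $H$ with distinct coordinates, the differentials of the $\Pi_{\mathcal I}|_H$ span a space of dimension exactly $n-2$. The lists of degree $N_0$ already span it.*

*Proof.* For $4\le\ell\le n$, choose a list of degree $N_0$ that begins as follows:

- for even $n$, a perfect matching $(1,2),(3,\ell),\dots$;
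- for odd $n$, a cycle through all the indices, $(1,2),(2,3),(3,\ell),\dots$.

Interchanging the labels $2$ and $3$ gives a second such list. The quotient of the two products is, up to sign,

$$r_\ell=\frac{(\lambda_1-\lambda_2)(\lambda_3-\lambda_\ell)}{(\lambda_1-\lambda_3)(\lambda_2-\lambda_\ell)}.$$

Among $r_4,\dots,r_n$, only $r_\ell$ involves $\lambda_\ell$, and $\partial r_\ell/\partial\lambda_\ell\ne0$. So their differentials are independent. They annihilate the radial vector $\Lambda$, while $d\Pi_{\mathcal I}(\Lambda)=\frac{Nn}2\Pi_{\mathcal I}\neq0$. Adding one product of degree $N_0$ therefore gives $n-2$ independent differentials. All of them annihilate $(1,\dots,1)$, so they remain independent on $H$.

Conversely, $\dim H=n-1$, and the differential of any invariant annihilates the vector field of (2.2). This field is nonzero at the point, because three distinct numbers cannot have equal squares. □

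### 4.3. The breakdown time and profile.

If $M_0$ has a real eigenvalue, let $a_*$ be the smallest one and let $m$ be its algebraic multiplicity.

**Lemma 4.3** (Breakdown). *$T<\infty$ if and only if $M_0$ has a real eigenvalue and $m<n/2$. In that case $T=\int_0^{\theta_*}d\theta/g$ and*

$$\lim_{t\uparrow T}(T-t)\lambda_i(t)=\begin{cases}\dfrac{m-n}{n-2m},&a_i=a_*,\\[2mm] \dfrac{m}{n-2m},&a_i\ne a_*.\end{cases}\tag{4.1}$$

*Otherwise the eigenvalues stay bounded on $[0,\infty)$.*

*Proof.* If no $a_i$ is real, then no $y_i$ vanishes, and $\theta_*=\infty$. Since $Y(\theta+\pi)=-Y(\theta)$, both $g$ and $\dot YY^{-1}$ are $\pi$-periodic. So (3.1) is a global periodic solution.

Now suppose that some $a_i$ is real. On $(0,\pi)$ we have $y_i=\sin\theta\,(\cot\theta+a_i)$, and $\cot\theta$ decreases from $+\infty$ to $-\infty$. Thus $\cot\theta_*=-a_*$. Exactly $m$ of the $y_i$ vanish at $\theta_*$, each with a simple zero. Let $\delta_i=1$ if $a_i=a_*$, and $\delta_i=0$ otherwise. As $\varepsilon:=\theta_*-\theta\downarrow0$, we have $\varepsilon\dot y_i/y_i\to-\delta_i$. Hence, for some $C>0$,

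$$g\sim C\varepsilon^{2m/n},\qquad \frac{\varepsilon\lambda_i}{g}\to\frac mn-\delta_i.\tag{4.2}$$

If $2m\ge n$, the integral $t_*:=\int_0^{\theta_*}d\theta/g$ diverges. The solution is then global, and $\lambda_i=O(\varepsilon^{2m/n-1})$ is bounded.

If $2m<n$, the integral converges, and

$$t_*-t=\int_\theta^{\theta_*}\frac{d\varphi}{g}\sim\frac{n}{n-2m}\,\frac{\varepsilon}{g}.$$

Together with (4.2), this gives $(t_*-t)\lambda_i\to(m-n\delta_i)/(n-2m)$. The limits are nonzero, so $T=t_*$ and (4.1) holds. □

**Lemma 4.4** (Level sets). *For every $a\in H$, the set*

$$L(a):=\{\Lambda\in H:\ \Pi_{\mathcal I}(\Lambda)=\Pi_{\mathcal I}(a)\text{ for all admissible }\mathcal I\}$$

*is unbounded.*

*Proof.* The set $L(a)$ contains the orbit through $a$. If the smallest coordinate of $a$ occurs fewer than $n/2$ times, the forward orbit is unbounded by Lemma 4.3. If the largest does, the backward orbit is unbounded, since $-\Lambda(-t)$ also solves (2.2). Two cases remain.

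The first is $a=0$. Every admissible list has $Nn/2>N$ pairs, so one of its pairs avoids the index $1$. Hence $L(0)$ contains the line through $\omega^{(1)}$.

In the second, $n=2q$ and, after relabeling, $a=(-b,\dots,-b,b,\dots,b)$, with each value taken $q$ times. Consider the points of $H$ with $\lambda_1=\dots=\lambda_q$, parametrized by $d_j=\lambda_j-\lambda_1$ for $j>q$. If a pair of $\mathcal I$ lies in $\{1,\dots,q\}$, then $\Pi_{\mathcal I}$ vanishes at these points. If not, all $Nq$ pairs join the two halves, and $\Pi_{\mathcal I}=\pm(\prod d_j)^N$ with a sign depending only on $\mathcal I$. So $L(a)$ contains the set $\prod d_j=(2b)^q$, which is unbounded because $q\ge2$. □

We can now collect the results.

**Theorem 4.5** (Restricted Euler dynamics). *Let $n\ge3$.*

*(i) The system (2.2) conserves $\sum\lambda_i=0$ and every $\Pi_{\mathcal I}$. The maximal number of independent products is $n-2\ge[n/2]$.*

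*(ii) Every nonempty level set in $H$ of any collection of these products is noncompact.*

*(iii) The solution breaks down in finite time if and only if $M_0$ has a real eigenvalue and the smallest one has multiplicity less than $n/2$. Its profile is then (4.1).*

*(iv) If the smallest real eigenvalue $a_\ell$ is simple, the solution breaks down along the $\ell$th separatrix:*

$$\Lambda(t)=\frac{(1,\dots,1-n,\dots,1)+o(1)}{(n-2)(T-t)},\qquad t\uparrow T.$$

*In particular, for each $\ell$, all data in the open cone $\{a\in H: a_\ell<a_j\text{ for } j\neq\ell\}$ break down in the orthant $\{+,\dots,-,\dots,+\}$ with the minus sign in position $\ell$. These $n$ cones cover $H$ up to finitely many hyperplanes.*

*Proof.* Parts (i)–(iii) are Lemmas 4.1–4.4. Part (iv) is (4.1) with $m=1<n/2$. □

## 5. THE RESTRICTED EULER–POISSON MODEL

For $n\ge2$ and $k\in\mathbb R$, the restricted Euler–Poisson equations of [6] read, along a particle path,

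$$M'+M^2=\frac kn\rho I,\qquad \rho'+\rho\operatorname{tr}M=0,\qquad (M,\rho)(0)=(M_0,\rho_0),\quad\rho_0>0.\tag{5.1}$$

Here $M_0$ need not be trace-free. We use the linearization of Remark 3.2, whose scalar form is also the starting point of Liu and Shin [5].

Let $X'=MX$ with $X(0)=I$. Then $X''=\frac kn\rho X$ and $\rho=\rho_0/\det X$. So $X=cI+sM_0$ with scalars $c,s$, and $X$ has the nonzero eigenvalues $x_i=c+a_is$. With $\kappa:=k\rho_0/n$, these satisfy

$$x_i''=\frac{\kappa x_i}{\prod_jx_j},\qquad x_i(0)=1,\qquad x_i'(0)=a_i.\tag{5.2}$$

The eigenvalues of $M=X'X^{-1}$ are $\lambda_i=x_i'/x_i$.

The solution continues as long as $\rho$ is bounded. Indeed, $X$ and $X'$ then stay bounded on finite intervals by the linear equation, and so does $X^{-1}=(\rho/\rho_0)\operatorname{adj}X$.

**Theorem 5.1** (Restricted Euler–Poisson dynamics).

*(i) Every $\Pi_{\mathcal I}/\rho^N$ is conserved. At least $\max(n-2,1)\ge[n/2]$ of those with $N=N_0$ are independent.*

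*(ii) A nonempty open set of real data $(\rho_0,a_1,\dots,a_n)$ in the orthant $\{+,-,\dots,-\}$ leads to finite time breakdown. If $k\le0$, all data in this orthant break down without leaving it.*

*(iii) If $n=2$ and the eigenvalues of $M_0$ are not real, the solution is global.*

*Proof.* (i) Wronskians of the $x_i$ are constant, so $\lambda_i-\lambda_j=(a_i-a_j)/(x_ix_j)$. Multiplying over $\mathcal I$ gives $\Pi_{\mathcal I}(\Lambda)=\Pi_{\mathcal I}(a)(\rho/\rho_0)^N$. As in Lemma 4.2, quotients of these invariants yield the independent functions $r_4,\dots,r_n$. Any one invariant is independent of these, since it involves $\rho$.

(ii) If $k\le0$, then $\lambda_i'\le-\lambda_i^2$, which proves the claim. If $k>0$, fix $h>0$ and take negative $a_i$ with

$$1+a_jh>\tfrac12\quad(j\ge2),\qquad 1+a_1h+2^{n-2}\kappa h^2<0 .$$

Suppose that the solution exists on $[0,h]$. The $x_j$ are positive and convex, so $x_j\ge\frac12$ there for $j\ge2$. Then (5.2) gives $x_1''\le2^{n-1}\kappa$, whence $x_1(h)<0$, a contradiction.

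(iii) Here $x_2=\bar x_1$, so $x:=x_1$ satisfies $x''=\kappa x/|x|^2$. Conservation of angular momentum and energy gives

$$\operatorname{Im}(\bar xx')=\operatorname{Im}a_1,\qquad |x'|^2=|a_1|^2+2\kappa\log|x|.$$

Hence

$$0<(\operatorname{Im}a_1)^2\le|x|^2\big(|a_1|^2+2\kappa\log|x|\big).$$

The right side tends to $0$ with $|x|$. So $|x|$ is bounded away from zero, and $\rho=\rho_0/|x|^2$ is bounded. □

*Remark 5.2.* For $k>0$, the orthant in (ii) can only describe the data; compare [5]. Suppose that all $\lambda_i<0$ up to a finite breakdown time $T$. The $x_i$ are then convex and decreasing, and one of them, say $x_1$, tends to $0$. Thus $x_1\le|a_1|(T-t)$. So $x_2''\ge\kappa/x_1$ is not integrable, which contradicts $x_2'<0$. Finer thresholds for this model are given in [4, 7].

## 6. CONCLUDING REMARKS

*Remark 6.1* (Normalization). Theorem 6.5 of [6] writes the separatrices as $(1,\dots,1-n,\dots,1)\,\alpha/(n-2-\alpha t)$. To solve (2.2), this expression must be divided by $n-2$, and it then becomes (2.3) with $b=\alpha/(n-2)$. The direction, the breakdown time and the condition $\alpha>0$ are unchanged.

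*Remark 6.2* (Complex spectra). Part (ii) of Theorem 4.5 concerns real eigenvalues, and it can fail for conjugate pairs. For $\Lambda=(\xi\pm i\beta,-\xi\pm i\gamma)$ the products fix $4\xi^2+\beta^2+\gamma^2$, as observed in [8]. Likewise, Lemma 4.3 shows that for $n\ge4$ the separatrices with $b\le0$ are not the only bounded solutions of (2.2). For $n=4$ it reproduces the list of subcritical data in [8].

*Remark 6.3* (The full tensor). Remark 8.3 of [6] asks how to recover the velocity gradient from its spectral dynamics. For the RE model, (3.1) does this, whether or not $M_0$ is diagonalizable.
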